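\documentclass[a4paper]{amsart}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
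\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[Cohomology rings of configuration spaces of surfaces]{Cohomology rings of configuration spaces of surfaces as mapping class group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cohomology ring of the unordered configuration space of $n$ points on a compact oriented surface with non-empty boundary, with coefficients in any commutative ring and together with the action of the mapping class group. The cup product is an explicit deformation of the product of a Tor algebra. As a consequence we settle Stavrou's conjecture on the rational cohomology ring for a surface of genus $g$ with one boundary component: the conjectured ring is the correct one if and only if $g=0$ or $n\le g+1$.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{(unordered) configuration space} $C_n(M)$ of a manifold $M$ is the space of $n$-element subsets of its interior. Throughout, $\Sigma=\Sigma_{g,r}$ is a compact connected oriented surface of genus $g\ge0$ with $r\ge1$ boundary components, and $R$ is a commutative ring. The \emph{mapping class group} $\Gamma=\Gamma_{g,r}$ consists of the isotopy classes of diffeomorphisms that are the identity near the boundary. It acts on $H^*(C_n(\Sigma);R)$ by ring automorphisms.

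\begin{question}\label{q}
What is $H^*(C_n(\Sigma);R)$ as a $\Gamma$-algebra?
\end{question}

For $r=1$ the underlying representation is understood. B\"odigheimer and Cohen \cite{BC} found the rational Betti numbers. The representation was determined over $\bF_2$ by Bianchi \cite{Bi} and over $\Q$ by Stavrou \cite[Theorem 1.4]{St}. Bianchi and Stavrou \cite{BS} then built an integral cellular model carrying the action, expressed the homology with any coefficients as Ext over a divided power algebra, and computed it modulo odd primes.

The multiplication that appears in Stavrou's description comes from superposing configurations \cite{St2}, and it changes $n$. The cup product on a single $C_n(\Sigma_{g,1})$ is the subject of \cite[Conjecture 6.3]{St}. For earlier work on cup products, see \cite{Fu,Co} for the disc, \cite{Pa} for the closed torus with rational coefficients, and \cite{FT}.

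We answer Question \ref{q} for all $g$, $r\ge1$, $n$ and $R$. Closed and non-orientable surfaces are not treated here.

\subsection{The Tor algebra}
Put $m=2g+r-1$, and choose a boundary circle $\zeta$ with a basepoint $p$. Let $\bar\Sigma$ be obtained from $\Sigma$ by identifying all the other boundary circles with $p$. Then $\pi_1(\bar\Sigma)$ is free on standard symplectic loops $\alpha_1,\dots,\alpha_{2g}$ and on arcs $\alpha_{2g+1},\dots,\alpha_m$ running from $p$ to the other boundary circles. In this basis $\zeta=[\alpha_1,\alpha_2]\cdots[\alpha_{2g-1},\alpha_{2g}]$.

We write $\Lambda[-]$ for an exterior algebra, $\Z\langle-\rangle$ for a divided power algebra, and $u^{[k]}=u^k/k!$, with $u^{[k]}=0$ for $k<0$. Our algebras have a \emph{degree} and a \emph{weight}, and only the degree contributes signs. Let
\[
U=\Lambda[x_1,\dots,x_m]\otimes\Z\langle y_1,\dots,y_m\rangle,\qquad \omega=x_1x_2+\dots+x_{2g-1}x_{2g},
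\]
where $x_i$ has degree and weight $1$, and $y_i$ has degree and weight $2$. The group $\Gamma$ acts on $U$ by the \emph{Johnson action} of \cite{St}: if $\phi(\alpha_i)=\alpha_{i_1}^{e_1}\cdots\alpha_{i_l}^{e_l}$, then
\[
\phi x_i=\sum_a e_ax_{i_a},\qquad \phi y_i=\sum_a e_ay_{i_a}+\sum_{a<b}e_ae_b\,x_{i_a}x_{i_b}.
\]
This action fixes $\omega$. Let $t$, of degree and weight $2$, act on $U$ by $2\omega$, and define the $\Gamma$-algebra
\[
A_R=\Tor^{\Z\langle t\rangle}(U,R).
\]
We write $A_R^{(>n)}$ for its part of weight greater than $n$.

Concretely, let $B$ be the shuffle algebra on the words $[k_1|\cdots|k_s]$ with $k_i\ge1$. Such a word has \emph{length} $s$, weight $2\sum k_i$ and degree $2\sum k_i-s$. Let $\partial_k$ delete the first letter of a word if that letter is $k$, and send all other words to zero. Then $A_R$ is the cohomology of $U\otimes B\otimes R$ with differential
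\begin{gather*}
d=d_B+\sum_{k\ge1}(2\omega)^{[k]}\partial_k,\\
d_B[k_1|\cdots|k_s]=\sum_{i=1}^{s-1}(-1)^i\tbinom{k_i+k_{i+1}}{k_i}[k_1|\cdots|k_i+k_{i+1}|\cdots|k_s].
\end{gather*}
Operators act on tensor products by the Koszul rule.

\subsection{The cup product}
Let $D_j$ be the odd derivation of $U$ given by $\partial/\partial x_j$ for $j\le2g$, and by $\partial/\partial x_j+x_j\,\partial/\partial y_j$ for $j>2g$. The formulas
\begin{equation}\label{eq:operators}
\partial=\sum_{k\ge1}(2\omega)^{[k-1]}\partial_k,\qquad
\theta_j=\sum_{k\ge1}\Big((2\omega)^{[k-1]}D_j+(2\omega)^{[k-2]}D_j(\omega)\Big)\partial_k
\end{equation}
define operators on $A_R$ of degrees $-1$ and $-2$ (see Section \ref{sec:extensions}). Put
\[
a\circ b=\sum_{k\ge0}\omega^{[k]}\,(\partial^ka)(\partial^kb),\qquad
\Psi_j=\sum_{l\ge0}y_j^{[l]}(2\theta_j)^l,\qquad \Psi=\Psi_1\cdots\Psi_m .
\]
The operator $\Psi$ preserves degrees. It is invertible, since $\Psi-1$ lowers weights.

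\begin{theorem}\label{thm:main}
Let $g,n\ge0$ and $r\ge1$, and let $R$ be any commutative ring. The product
\[
a\cup b=\Psi^{-1}(\Psi a\circ\Psi b)
\]
makes the $\Gamma_{g,r}$-representation $A_R$ into a graded commutative $\Gamma_{g,r}$-algebra in which $A_R^{(>n)}$ is an ideal, and there is an isomorphism of graded $\Gamma_{g,r}$-algebras
\[
H^*(C_n(\Sigma_{g,r});R)\cong (A_R,\cup)/A_R^{(>n)}.
\]
\end{theorem}

For example, over $\bF_2$ we have $\Psi=1$, and the class $v=[1]$ satisfies $v\cup v=\omega$ although $v^2=0$.

\subsection{One boundary component}
The formula simplifies when $r=1$ and the primes $2$ and $3$ are inverted.

\begin{theorem}\label{thm:six}
Let $r=1$ and let $6$ be invertible in $R$. Then $N=2\sum_jy_j\theta_j$ commutes with $\Gamma_{g,1}$, and there is an isomorphism of graded $\Gamma_{g,1}$-algebras
\[
H^*(C_n(\Sigma_{g,1});R)\cong A_R/(1+N)A_R^{(>n)},
\]
where $A_R$ has its ordinary product.
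\end{theorem}

Rationally, $A_\Q=\Q[y_1,\dots,y_{2g}]\otimes H^*(\Lambda[x_1,\dots,x_{2g},v],\,dv=2\omega)$ is the algebra of \cite{St}. Theorem \ref{thm:six} says that $H^*(C_n(\Sigma_{g,1});\Q)$ is its quotient by all classes of degree greater than $n$ and by the classes
\begin{equation}\label{eq:relations}
vf+2\sum_jy_j\frac{\partial f}{\partial x_j},\qquad f\in U\otimes\Q\text{ of degree }n-1,\quad \omega f=0 .
\end{equation}
Stavrou conjectured that the ring is the truncation $A_\Q/A_\Q^{(>n)}$, which amounts to dropping the sum in \eqref{eq:relations}.

\begin{theorem}\label{thm:conjecture}
If $g=0$ or $n\le g+1$, then $H^*(C_n(\Sigma_{g,1});\Q)$ and $A_\Q/A_\Q^{(>n)}$, with its ordinary product, are isomorphic graded $\Gamma_{g,1}$-algebras. If $g\ge1$ and $n\ge g+2$, they are not isomorphic even as graded rings.
\end{theorem}

\subsection{Method}
The chains on the configuration spaces of $\Sigma$ form a module over those of the disc. In Section \ref{sec:modules} we write this module, together with its diagonal, as a tensor product of $g$ factors from one-holed tori and $r-1$ factors from annuli. The additive part of this step is a reformulation of \cite{BS}. The additional ingredient is Proposition \ref{prop:untwist}, which makes stabilisation compatible with tensor products.

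In Section \ref{sec:blocks} we compute the diagonal of each factor. Away from $2$ we use the action of $S^3$ on $S^2$, which also underlies the splitting of mapping spaces by B\"odigheimer, Cohen and Milgram \cite{BCM}. Modulo $2$ we use cycles built from curves, in the spirit of \cite{Bi}. A bound on $2$-torsion then combines the two answers.

\section{$E_2$-algebras, modules, and weights}\label{sec:prelim}

\subsection{Conventions}
We work in the derived $\infty$-category of abelian groups, so tensor products and $\Hom$ are derived. An equation between module maps means that they are homotopic. For a weighted complex $V$ we write $V^{(w)}$ for the part of weight $w$, and $|V|$ for $V$ with all weights set to zero.

The external tensor product of modules is written $\boxtimes$. Left modules over an $E_2$-algebra $\cB$ have a monoidal product $\otimes_{\cB}$, obtained from $\boxtimes$ by extending scalars along the multiplication. Extension of scalars $f_!$ along an $E_2$-map $f$ is monoidal.

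We write $\Sigma$ as a boundary connected sum, along $\zeta$, of $g$ copies of $\Sigma_{1,1}$ and $r-1$ copies of $\Sigma_{0,2}$. We call these the \emph{blocks}. We frame the blocks, using product framings on the annuli, and glue the framings.

We use the following properties of factorisation homology \cite{AF}, \cite[\S5.5]{Lu}. The functor $\int_\Sigma$ is symmetric monoidal. An interval in $\zeta$ makes $\int_\Sigma\cB$ into a $\cB$-module, and by excision
\begin{equation}\label{eq:sum}
\textstyle\int_{M\natural M'}\cB\simeq\int_M\cB\otimes_{\cB}\int_{M'}\cB .
\end{equation}
If $\cB$ is augmented, then cutting $\Sigma$ along the $\alpha_j$ into a disc gives
\begin{equation}\label{eq:cut}
\textstyle\Z\otimes_{\cB}\int_\Sigma\cB\simeq(\Z\otimes_{\cB}\Z)^{\otimes m}.
\end{equation}
Both equivalences are natural in $\cB$. We call $\Z\otimes_{\cB}P$ the \emph{reduction} of a module $P$. The \emph{reduction} of a module map is the map that it induces on the homology of the reductions.

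\subsection{Three $E_2$-algebras}
The algebra $\cE=\bigoplus_nC_*(C_n(\mathbb R^2))$ is the free $E_2$-algebra on a class $\epsilon$ of degree $0$ and weight $1$. Its localisation is $\cL=\cE[\epsilon^{-1}]\simeq C_*(\Omega^2S^2)$. We have
\[
\textstyle\int_\Sigma\cE\simeq\bigoplus_nC_*(C_n(\Sigma)),\qquad
\int_\Sigma\cL\simeq\cL\otimes_{\cE}\int_\Sigma\cE\simeq C_*(\map_\partial(\Sigma,S^2)),
\]
and the map between them is scanning \cite{Se,Mc,AF}. Here $\map_\partial$ denotes maps sending the whole boundary to the basepoint.

Let $\cF$ be the free $E_2$-algebra on a class $\sigma$ of degree $1$ and weight $2$. Let $\iota\colon\cF\to\cE$ send $\sigma$ to the half twist in $H_1(C_2(\mathbb R^2))$, which we also call $\sigma$. We have $|\cF|\simeq C_*(\Omega^2S^3)$, and the Hopf map gives an equivalence
\[
\bar\iota\colon|\cF|\xrightarrow{\ \simeq\ }\cL^{(0)},\qquad\sigma\mapsto\epsilon^{-2}\sigma .
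\]
We need the following consequences of Cohen's calculations \cite{Co}, where $[-,-]$ is the Browder bracket.
\begin{enumerate}
\item[(H1)] $\cE$ is the free right $\cF$-module on $1,\epsilon,\epsilon^2,\dots$, and $[\epsilon,\epsilon]=\pm2\sigma$.
\item[(H2)] $H_0(\cF)=\Z$, $H_1(\cF)=\Z\sigma$ and $H_2(\cF)=(\Z/2)\sigma^2$. All higher groups are finite and have no element of order $4$.
\item[(H3)] After inverting $2$, the only non-zero groups in degrees $2$ to $6$ are $H_4(\cF)=(\Z/3)\beta$ and $H_5(\cF)=(\Z/3)\sigma\beta$, where $\beta$ has weight $6$.
\end{enumerate}
In particular $H_2(\cE)^{(3)}=0$, so $[\epsilon,\sigma]=0$. After inverting $2$ we also have $H_5(\cE)^{(7)}=0$, so $[\epsilon,\beta]=0$.

\subsection{Koszul duality}
Let $\cB$ be one of $\cE$, $\cF$ and $\cF\otimes\cF$, augmented by projection to weight zero. For a $\cB$-module $P$ put $P^!=\Hom_{\cB}(P,\Z)$, which is a module over the algebra $\cB^!:=\Hom_{\cB}(\Z,\Z)$. Duals are taken weight by weight and are graded cohomologically.

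We use bar--cobar duality \cite{HMS} in the following form. On modules that are bounded below in weight and perfect in each weight, $P\mapsto P^!$ is a contravariant equivalence, and
\begin{equation}\label{eq:koszul}
\Hom(P,R)\simeq P^!\otimes_{\cB^!}R .
\end{equation}
It turns $\boxtimes$ into $\otimes$, and extension of scalars into restriction. There is no convergence issue, because the bar constructions are finite in each weight.

Call a weighted complex \emph{pure} if, in each weight $w$, its homology is finitely generated, free and concentrated in degree $w$. Call a module \emph{pure} if its reduction is pure. Mapping spaces between pure complexes are discrete. Hence algebra and module structures on pure complexes, and maps between these, are determined by their effect on homology.

The bar construction of a free $E_2$-algebra is the free associative algebra on the suspended generator. So $H_*(\Z\otimes_{\cE}\Z)=\Z[\tau]$ with $\tau$ of degree and weight $1$, and $\sigma$ suspends to $\pm\tau^2$. It follows that
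\[
\cE^!=\Lambda[x]\otimes\Z\langle y\rangle,\qquad\cF^!=\Z\langle t\rangle,\qquad\iota^!(x)=0,\quad\iota^!(y)=\pm t .
\]
Pure $\cF$-modules thus correspond to ordinary graded $\Z\langle t\rangle$-modules. The product $\otimes_{\cF}$ corresponds to the tensor product on which $t$ acts by $t\otimes1+1\otimes t$. As an associative algebra, $\cF$ is modelled by the cobar construction. This is the free associative ring on $\sigma_1=\sigma,\sigma_2,\dots$, where $\sigma_k$ has degree $2k-1$ and
\begin{equation}\label{eq:cobar}
d\sigma_k=\sum_{0<i<k}\tbinom ki\sigma_i\sigma_{k-i}.
\end{equation}
In this model we may take $\beta=\sigma\sigma_2+\sigma_2\sigma$.

\section{Configuration spaces as tensor products of modules}\label{sec:modules}

\subsection{The additive structure}
Let $P_\Sigma$ be the pure $\cF$-module with $P_\Sigma^!=U$. It is the tensor product of the modules $P_M$ over the blocks $M$, and $H^*(P_\Sigma;R)=A_R$ by \eqref{eq:koszul}. For $r=1$, the next proposition is a version of \cite[Theorem B]{BS}.

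\begin{proposition}\label{prop:additive}
There is an equivalence $\int_\Sigma\cE\simeq\iota_!P_\Sigma$ that is compatible, up to homotopy, with the decomposition into blocks and with each element of $\Gamma$. Hence
\begin{equation}\label{eq:split}
C_*(C_n(\Sigma))\simeq\bigoplus_{w\le n}\epsilon^{n-w}P_\Sigma^{(w)},
\end{equation}
and $H^*(C_n(\Sigma);R)\cong A_R/A_R^{(>n)}$ as $\Gamma$-representations.
\end{proposition}

\begin{proof}
By \eqref{eq:cut}, the module $\int_\Sigma\cE$ is pure. Let $\Z_1$ denote $\Z$ with the augmentation $\epsilon\mapsto1$, which extends to $\cL$. Restriction to $\zeta$ gives a fibre sequence
\[
\map_\partial(\Sigma,S^2)\to\map_*(\bar\Sigma,S^2)\simeq(\Omega S^2)^m\to\Omega S^2 .
\]
Therefore $\Z_1\otimes_{\cE}\int_\Sigma\cE\simeq C_*(\map_*(\bar\Sigma,S^2))$, as a comodule over $\Z_1\otimes_{\cE}\Z_1\simeq C_*(\Omega S^2)$.

Both complexes are filtered by weight, with associated graded objects $\Z\otimes_{\cE}\int_\Sigma\cE$ and $\Z\otimes_{\cE}\Z$. These are pure, so the filtrations behave like skeletal filtrations. The cellular differentials vanish, by comparing ranks. This identifies $(\int_\Sigma\cE)^!$ canonically with $H^*(\map_*(\bar\Sigma,S^2);\Z)=U$, as a module over $H^*(\Omega S^2;\Z)$.

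Normalise $y$ so that its coproduct is $y\otimes1+x\otimes x+1\otimes y$. By \cite[\S4.2]{St}, homomorphisms of free groups then act on these cohomology rings by the formulas of the Johnson action. This holds integrally because the rings are torsion-free. For the word $\zeta$ it gives $x\mapsto0$ and $y\mapsto2\omega$. So, with a suitable choice of the sign of $t$, the dual of $\int_\Sigma\cE$ is the restriction of $U$ along $\iota^!$. This gives the equivalence.

Since the modules are pure, both compatibilities can be checked on $U$. The one with the blocks is clear. A diffeomorphism acts on $(\Omega S^2)^m$ by precomposition, followed by the change of framing. The latter rotates each loop in $S^2$ pointwise by a loop in $SO(2)$. These rotations fix the basepoint, so running the two loops one after the other gives a homotopy to the identity. Thus $\Gamma$ acts on $U$ by the Johnson action. Finally, \eqref{eq:split} follows from (H1).
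\end{proof}

\subsection{Stabilisation}
For a weighted $\cF$-module $P$ put
\[
\St(P)=(\cL\otimes_{\cF}P)^{(0)},
\]
regarded as a $|\cF|$-module through $\bar\iota$. As $\cL$ has a unit of weight $1$, taking the part of weight zero is inverse to $\bar\iota_!$. So $\St$ is monoidal. Using the augmentation $\epsilon\mapsto1$, the reduction of $\St(P)$ is identified with that of $P$.

The class $\epsilon$ is not central, since $[\epsilon,\epsilon]\ne0$. Nevertheless stabilisation only forgets the weights.

\begin{proposition}\label{prop:untwist}
There is a monoidal natural equivalence $\St(P)\simeq|P|$ with the following properties.
\begin{enumerate}
\item The map $P^{(w)}\to\St(P)$, $a\mapsto\epsilon^{-w}\otimes a$, becomes the inclusion of $P^{(w)}$ in $|P|$.
\item If $P$ is pure, the reduction of the equivalence is the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $S=\Z[z^{\pm1}]$, with $z$ of degree $0$ and weight $1$. Let $\cH$ be the complex spanned by the homogeneous normalised Hochschild cochains of $S$. The cup and brace operations make it an $E_2$-algebra \cite{MS}. Its homology is $S\otimes\Lambda[\xi]$, where $\xi=z\,d/dz$ has degree $-1$ and weight $0$, and $[\xi,z]=\pm z$.

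The inclusion $S\to\cH$ of the $0$-cochains is an $E_2$-map. So is the projection $\cH^{(0)}\to\Z$ onto the $0$-cochains, because a normalised cochain vanishes when one argument is $1$.

Put $\cB=|\cF|\otimes\cH$, and define an $E_2$-map $\rho\colon\cE\to\cB$ by
\[
\rho(\epsilon)=z(1\pm\sigma\xi).
\]
This class is invertible, so $\rho$ extends to $\cL$. By (H2),
\[
H_1(\cB)^{(2)}=\Z\,z^2\sigma\oplus(\Z/2)\,z^2\sigma^2\xi .
\]
The part of $[\rho\epsilon,\rho\epsilon]$ not involving $\xi$ is $\pm2z^2\sigma$. So we can choose the sign in the definition of $\rho$ to have $\rho(\sigma)=z^2\sigma+c\,z^2\sigma^2\xi$ for some $c\in\Z/2$. The part of $[\rho\epsilon,\rho\sigma]$ not involving $\xi$ is then $(c\pm2)z^3\sigma^2$. Since $[\epsilon,\sigma]=0$, we get $c=0$. As $2\sigma^2=0$, it follows that
\[
\rho(\sigma)=z^2\sigma,\qquad\rho(\epsilon^{-2}\sigma)=\sigma .
\]

Now we use that $\cF$ is free. The map $\rho\bar\iota$ is homotopic, as an $E_2$-map, to the inclusion $|\cF|\to\cB$. The map $\rho\iota$ is homotopic to the composite $\cF\to|\cF|\otimes S\to\cB$, whose first arrow multiplies weight $w$ by $z^w$. Extension of scalars along that first arrow sends $P$ to $|P|\otimes S$. Applying $\rho_!$ to $\bar\iota_!\St(P)\simeq\cL\otimes_{\cF}P$ therefore gives a monoidal natural equivalence
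\[
\cB\otimes_{|\cF|}\St(P)\simeq\cB\otimes_{|\cF|}|P| .
\]
Take the parts of weight zero and extend scalars along $\cB^{(0)}=|\cF|\otimes\cH^{(0)}\to|\cF|$. This gives $\St(P)\simeq|P|$.

The equivalence sends $\epsilon^{-w}\otimes a$ to the image of $(1\pm\sigma\xi)^{-w}a$, which is $a$. This proves (1), and hence (2) for free modules. A pure module $P$ has a submodule $P_{\le w}$ made of its cells of weight at most $w$, and $P_{\le w}/P_{\le w-1}$ is free. The maps $P\leftarrow P_{\le w}\to P_{\le w}/P_{\le w-1}$ have reductions that are bijective in degree $w$. So (2) follows by naturality.
\end{proof}

\subsection{Coproducts}
Let $\delta\colon\cF\to\cF\otimes\cF$ be the $E_2$-map with $\delta(\sigma)=\sigma\otimes1+1\otimes\sigma$. Its Koszul dual is the multiplication of $\Z\langle t\rangle$. By freeness, $|\delta|$ is homotopic to the map induced by the diagonal of $\Omega^2_0S^2$, and we fix such a homotopy.

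\begin{definition}
A \emph{coproduct} on a $|\cF|$-module $P$ is a map of $|\cF\otimes\cF|$-modules $\delta_!P\to P\boxtimes P$.
\end{definition}

A coproduct induces a product on $H^*(P;R)$. Since $\delta_!$ is monoidal, coproducts can be tensored. We omit $\delta_!$ when composing a coproduct with an endomorphism of $P$.

There are two coproducts on $|P_\Sigma|$. The first, $\Delta^{\alg}$, is Koszul dual to the multiplication of $U$, and it induces the ordinary product of $A_R$. The second, $\Delta$, comes from the diagonal of the degree zero component of $\map_\partial(\Sigma,S^2)$, whose chains are $\St(P_\Sigma)\simeq|P_\Sigma|$. From now on, $\cup$ denotes the product on $A_R$ induced by $\Delta$. Our task is to show that it is given by the formula of Theorem \ref{thm:main}.

\begin{corollary}\label{cor:reduction}
The subspace $A_R^{(>n)}$ is an ideal for $\cup$, and the isomorphism of Proposition \ref{prop:additive} is a ring isomorphism $H^*(C_n(\Sigma);R)\cong(A_R,\cup)/A_R^{(>n)}$. The coproducts $\Delta$ and $\Delta^{\alg}$ have the same reduction, and each is the tensor product of the corresponding coproducts of the blocks.
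\end{corollary}

\begin{proof}
Scanning followed by multiplication by $\epsilon^{-n}$ is induced by a map of spaces. By \eqref{eq:split} and Proposition \ref{prop:untwist}(1), it induces the projection $A_R\to A_R/A_R^{(>n)}$ on cohomology. This proves the first assertion.

The reduction of $\Delta$ is the diagonal of $\map_*(\bar\Sigma,S^2)$. By Proposition \ref{prop:untwist}(2), it is dual to the multiplication of $U$.

For $\Delta$, the last assertion follows from the naturality of \eqref{eq:sum} for the diagonal $\cL\to\cL\otimes\cL$, because the equivalence $\St\simeq|-|$ is monoidal. For $\Delta^{\alg}$ it can be checked on $U$, where it is clear.
\end{proof}

\subsection{The operators as module maps}\label{sec:extensions}
Let $\eta^2=0$, and let $t$ act on $U\oplus\eta U$ by
\[
2\omega+\eta\qquad\text{or by}\qquad2\omega+\eta D_j,
\]
where $\eta$ has degree and weight $2$ in the first case and $3$ in the second. Then $t^{[k]}$ acts by $(2\omega)^{[k]}$ plus $\eta$ times the coefficient of $\partial_k$ in \eqref{eq:operators}. So we obtain extensions of $\Z\langle t\rangle$-modules, whose bar complexes have differentials $d+\eta\partial$ and $d+\eta\theta_j$. This shows that $\partial$ and $\theta_j$ are well defined on $A_R$, as connecting homomorphisms.

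By Koszul duality the extensions define module endomorphisms of $|P_\Sigma|$ with zero reduction. The first is $\pm\sigma\otimes_{\cF}\id$, and we abbreviate $\sigma\otimes_{\cF}\id$ to $\sigma$. We call the second $\Theta_j$, so that $\Theta_j^*=\theta_j$.

Tensoring these extensions for one block with the modules of the other blocks gives the extensions for $\Sigma$. So $\Theta_j$ acts on the block containing $\alpha_j$, and $\sigma$ may be taken to act on any one of the blocks.

\section{The annulus and the one-holed torus}\label{sec:blocks}

In this section $M$ is $\Sigma_{0,2}$ or $\Sigma_{1,1}$, so that $m$ is $1$ or $2$. We write $P=|P_M|$, and we write $\cF$ for $|\cF|$ when weights play no role.

Let $Y_j$ and $\Omega$ be the endomorphisms of $P$ dual to $\partial/\partial y_j$ and to multiplication by $\omega$. The maps $Y_i$ commute with the maps $\Theta_j$. The decomposition $U=\bigoplus_ay^{[a]}\Lambda[x]$, over multi-indices $a$, gives $P=\bigoplus_aY^aX$. Here
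\[
X=\cF\{1,\tau_1\}\ \text{ for the annulus},\qquad X=Q\oplus\cF\{\tau_1,\tau_2\}\ \text{ for the torus},
\]
where $\tau_i$ has degree $1$, and $Q=\cF\{1,e\}$ with $de=2\sigma$. Define
\[
\Delta^\circ=\Delta^{\alg}+(\sigma\boxtimes\sigma)\,\Delta^{\alg}\,\Omega .
\]
The second term is killed by $2$. Indeed, it factors through the top cells of the copies of $Q$, and sends them to combinations of the classes $\sigma Y^a1\otimes\sigma Y^b1$, while $2\sigma=0$ in $H_1(Q)$.

For a sign $\kappa$, let $\psi_j=\sum_l(2\kappa\Theta_j)^l\,\pi_{j,l}$, where $\pi_{j,l}$ is dual to multiplication by $y_j^{[l]}$. Put $\psi=\psi_m\cdots\psi_1$. This is an automorphism of $P$. The aim of the section is the following result.

\begin{theorem}\label{thm:block}
There is a sign $\kappa$, the same for both surfaces, such that
\[
\Delta\psi=(\psi\boxtimes\psi)\Delta^\circ .
\]
\end{theorem}

\subsection{Away from the prime $2$}
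In this subsection all complexes are tensored with $\Z[\frac12]$. In particular $\Delta^\circ=\Delta^{\alg}$.

By (H3) and \eqref{eq:cobar}, the homology of $Q$ in degrees at most $4$ is generated by the classes $1$ and $q=\sigma e+\sigma_2$, both of infinite order, and by $\beta$. Since $d(\sigma_2e)=2\sigma^2e-2\sigma_2\sigma$, we have
\begin{equation}\label{eq:massey}
\sigma q=\beta\quad\text{in }H_4(Q).
\end{equation}
We will use twice that a map out of $Q$ which vanishes on $1$ factors through the cell $e$. Such a map is determined by a homology class of the target, modulo the image of $\sigma$.

\begin{lemma}\label{lem:detect}
Let $f\colon X\to P$ be a module map of degree $2$. If $f$ has zero reduction and vanishes on $H_0(X;\Q)$ and $H_1(X;\Q)$, then $f=0$.
\end{lemma}

\begin{proof}
The groups $H_2(P)$ and $H_3(P)$ are torsion-free, so $f$ vanishes on $1$ and on the $\tau_i$. This settles the annulus. For the torus, $f$ is determined by a class in $H_4(P)/\sigma H_3(P)$. The group $H_4(P)$ is generated by the classes $Y_iY_j1$, $\sigma Y_j\tau_i$ and $\beta$. By \eqref{eq:massey} the quotient is generated by the $Y_iY_j1$, so it injects into the homology of the reduction.
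\end{proof}

\begin{lemma}\label{lem:low}
The coproducts $\Delta$ and $\Delta^{\alg}$ agree on $X$.
\end{lemma}

\begin{proof}
Both are counital on homology, so they agree on $1$ and on the $\tau_i$. For the torus, their difference is then determined by a class in
\[
H_2(P\otimes P)/(\sigma\otimes1+1\otimes\sigma)H_1(P\otimes P).
\]
This group is generated by the classes $Y_j1\otimes1$, $1\otimes Y_j1$ and $\tau_i\otimes\tau_j$, so it injects into the homology of the reduction. The reductions agree by Corollary \ref{cor:reduction}.
\end{proof}

The maps $Y_j$ are coderivations for $\Delta^{\alg}$. We now construct their counterparts for $\Delta$.

\begin{proposition}\label{prop:Y}
There are module endomorphisms $\bar Y_j$ of $P$, of degree $2$, such that
\begin{enumerate}
\item $\Delta\bar Y_j=(\bar Y_j\boxtimes1+1\boxtimes\bar Y_j)\Delta$;
\item $\bar Y_j$ and $Y_j$ have the same reduction;
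\item $\bar Y_j$ commutes with every $Y_i$.
\end{enumerate}
Moreover there is a sign $\kappa$, independent of $M$, $i$ and $j$, such that
\begin{equation}\label{eq:leibniz}
Y_j^*(x_i\cup a)=x_i\cup Y_j^*a+2\kappa\delta_{ij}\,\partial a\qquad\text{for all }a\in A_\Q .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Centres.} The centre $\fZ(\cB)$ of an $E_2$-algebra $\cB$ is an $E_3$-algebra acting on $\cB$. An $E_2$-map $\mathcal C\to\fZ(\cB)$ is the same as an $E_2$-map $\mathcal C\otimes\cB\to\cB$ extending the identity of $\cB$ \cite[\S5.3.1]{Lu}. By \cite[Theorem 1.1]{Fr}, the fibre of $\fZ(\cB)\to\cB$ is the double desuspension of the complex of $E_2$-derivations of $\cB$. If $\cB$ is $\cE$ or $\cL$, a derivation is freely determined by its value on $\epsilon$. So in these cases there is an exact sequence
\begin{equation}\label{eq:centre}
H_{i+2}(\cB)^{(w+1)}\to H_i(\fZ(\cB))^{(w)}\to H_i(\cB)^{(w)}\to H_{i+1}(\cB)^{(w+1)} .
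\end{equation}

The algebra $\int_M\fZ(\cB)$ acts on $\int_M\cB$ by module maps. Let $\gamma_j$ be a simple closed curve that crosses $\alpha_j$ once and misses the other arc, if there is one. For $c\in H_1(\fZ(\cB))$, let $\gamma_j\times c$ be the class of a single disc labelled by $c$ and travelling along $\gamma_j$.

Suppose that $c$ comes from an augmented map $\mathcal C\otimes\cB\to\cB$. By the naturality of \eqref{eq:cut}, the class $\gamma_j\times c$ acts on the reduction as multiplication, in the $j$-th factor, by the suspension of the image of $c$ in $H_1(\cB)$. This holds up to a sign that depends only on the sign of the crossing.

\emph{The operators.} Since $H_2(\cE)^{(3)}=0$, the class $\sigma$ lifts to a class $c\in H_1(\fZ(\cE))^{(2)}$. This defines an action $\cF\otimes\cE\to\cE$. The class $\gamma_j\times c$ acts on the pure module $\int_M\cE$ with degree and weight $2$, so its action is determined by its reduction. That reduction is multiplication by $\pm\tau^2$ in the $j$-th factor. We orient $\gamma_j$ so that the action is $\iota_!Y_j$; the required crossing sign is the same for all $j$ and both surfaces. The action of $\cF$ extends to the localisation $\cL$, so we may also regard $c$ as a class in $H_1(\fZ(\cL))^{(2)}$.

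The rotation action $S^3\times S^2\to S^2$ has the Hopf map as an orbit map. Looping it twice gives an action $|\cF|\otimes\cL\to\cL$, and hence a lift $\bar c\in H_1(\fZ(\cL))^{(0)}$ of $\epsilon^{-2}\sigma$. Let $\bar Y_j$ be the action of $\gamma_j\times\bar c$ on $(\int_M\cL)^{(0)}\simeq P$.

\emph{Proof of (1) and (2).} The map $\bar Y_j$ comes from the action of $\map_\partial(M,S^3)$ on the $\Omega^2S^2$-space $\map_\partial(M,S^2)$. The acting class is carried by the suspension $(\gamma_j)_+\wedge S^1$, so it is primitive. This gives (1). The classes $\sigma$ and $\epsilon^{-2}\sigma$ have the same suspension in $H_2(\Omega S^2)$, which gives (2).

\emph{Proof of (3).} Pass one curve through the other in $M\times\mathbb R$. This shows that the commutator of $\gamma_i\times c$ and $\gamma_j\times\bar c$ is, up to sign, the intersection number of the curves times a disc labelled by the $E_3$-bracket
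\[
\{c,\bar c\}\in H_4(\fZ(\cL))^{(2)} .
\]
We claim that this group vanishes. By \eqref{eq:centre} and (H3), it injects into $H_4(\cL)^{(2)}=(\Z/3)\epsilon^{-4}\beta$. A class coming from the centre has zero bracket with $\epsilon$. But
\[
[\epsilon,\epsilon^{-4}\beta]=\pm8\,\epsilon^{-5}\sigma\beta\ne0,
\]
which proves the claim.

So the two operators commute on the weighted module $\int_M\cL$. Shifting weights is tensoring with a free module of rank one, and the equivalence of Proposition \ref{prop:untwist} is monoidal. Hence $\bar Y_j$ and its weight shifts give the same endomorphism of $P$, and (3) follows.

\emph{Proof of \eqref{eq:leibniz}.} For any weighted $E_2$-algebra $\cB$, multiplying weight $w$ by $z^w$ is an $E_2$-map $\cB\to|\cB|\otimes\Z[z^{\pm1}]$. We have $\int_M\Z[z^{\pm1}]\simeq C_*(\map_\partial(M,\mathbb{CP}^\infty))$, and $x_i$ is pulled back from a primitive class on this space.

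Evaluating that class defines a natural operator $x_i\cap-$ on $H_*(\int_M\cB)$. It satisfies the Leibniz rule for tensor products of algebras, and for $\cB=\cL$ it is the usual cap product. Since $\sigma$ has weight $2$, we have $x_i\cap(\gamma_j\times\sigma)=\pm2\delta_{ij}\sigma$ in $H_*(\int_M\cF)$. Applying the action $\cF\otimes\cL\to\cL$ gives
\[
[x_i\cap-,\,Y_j]=\pm2\delta_{ij}\,\sigma .
\]
The sign depends only on the crossing sign fixed above. Transposing gives \eqref{eq:leibniz}.
\end{proof}

\begin{lemma}\label{lem:W}
$\bar Y_j=Y_j+2\kappa\Theta_j$.
\end{lemma}

\begin{proof}
Put $W_j=\bar Y_j-Y_j$. Its reduction is zero, so $W_j^*$ vanishes on the image of $U$ in $A_\Q$. The map $\bar Y_j^*$ is a derivation for $\cup$, and it kills $x_i$ for degree reasons. So \eqref{eq:leibniz} gives
\begin{equation}\label{eq:W}
W_j^*(x_i\cup a)=x_i\cup W_j^*a-2\kappa\delta_{ij}\,\partial a .
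\end{equation}
By Lemma \ref{lem:low}, the product $\cup$ agrees with the ordinary product modulo the ideal generated by the $y_l$. Recall that $v=[1]$, so that $\partial(vf)=f$ and $\theta_j(vf)=D_jf$ for $f\in U$ with $\omega f=0$.

\emph{The torus.} Here $A_\Q=\Q[y_1,y_2]\{1,x_1,x_2,vx_1,vx_2,vx_1x_2\}$. Thus $x_i\cup vx_l\equiv-vx_ix_l$ modulo the image of $U\otimes\Q$. Apply \eqref{eq:W} to $a=vx_l$. Taking $l=i$ gives $W_j^*(vx_i)=2\kappa\delta_{ij}$. Taking $i=j\ne l$ then gives $W_j^*(vx_jx_l)=2\kappa x_l$.

Hence $W_j^*=2\kappa\theta_j$ in degrees at most $3$. By Lemma \ref{lem:detect}, $W_j=2\kappa\Theta_j$ on $X$. Both maps commute with the $Y_i$, so they agree on $P$.

\emph{The annulus.} Stacking annuli, with the first factor nearest to $\zeta$, makes $\int_M\cL$ an associative algebra. The module structure is left multiplication, and the powers $\tau_1^a$ form a basis of the free module $P$. The two central actions are algebra maps. So $Y_1$ and $\bar Y_1$ are left multiplication by their values on $1$.

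Since $W_1$ has zero reduction, $W_1(1)=b\,\sigma\tau_1$ for a scalar $b$. In $H_*(\int_M\cL)$ this reads $\bar Y_1(1)=\epsilon^{-2}Y_1(1)+b\,\epsilon^{-3}\sigma\tau_1$. By $\cL$-linearity, $W_1(\tau_1^a)=b\,\sigma\tau_1^{a+1}$ for all $a$.

The coproduct of $y$ is $y\otimes1+x\otimes x+1\otimes y$. So left multiplication by $\tau$ on $H_*(\Omega S^2)$ is, up to an overall sign, the transpose of the derivation $x\mapsto1$, $y\mapsto x$. This derivation is $D_1$, so $W_1$ is a scalar multiple of $\Theta_1$. Equation \eqref{eq:W} with $a=v$ gives $W_1^*(vx_1)=2\kappa$, so the scalar is $2\kappa$.
\end{proof}

\begin{corollary}\label{cor:odd}
Theorem \ref{thm:block} holds after inverting $2$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:W} and the binomial theorem, $\psi\,Y_m^{a_m}\cdots Y_1^{a_1}=\bar Y_m^{a_m}\cdots\bar Y_1^{a_1}$ as maps $X\to P$. On $X$ the two coproducts agree and take values in $X\boxtimes X$. The maps $\bar Y_j$ are coderivations for $\Delta$, and the maps $Y_j$ are coderivations for $\Delta^{\alg}$. Expanding by the Leibniz rule gives $\Delta\psi=(\psi\boxtimes\psi)\Delta^{\alg}$ on each summand $Y^aX$.
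\end{proof}

\subsection{Modulo $2$}

\begin{proposition}\label{prop:two}
Theorem \ref{thm:block} holds after tensoring with $\bF_2$.
\end{proposition}

\begin{proof}
Modulo $2$ we have $\psi=1$, and the module $P$ is free. Its basis elements $\tau_1^a\tau_2^b\in H_{a+b}(C_{a+b}(M);\bF_2)$ are determined by their images in the reduction, after which we name them. For the annulus, take $b=0$. It suffices to compare $\Delta$ and $\Delta^\circ$ on these classes.

\emph{A cycle.} Take $a$ parallel copies of $\gamma_1$ and $b$ parallel copies of $\gamma_2$, with $ab$ crossings, and put $n=a+b$. The choices of one point on each curve form a torus $T^n$. Each crossing determines a subtorus of codimension two, on which two points collide. Call a set of crossings a \emph{matching} if no two of them lie on the same curve. A family of these subtori has a common point exactly when it comes from a matching, and it then meets transversally.

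Let $\widetilde T$ be the real blow-up of $T^n$ along all these subtori. It is a closed $n$-manifold. Pushing each colliding pair slightly apart, along the line recorded by the blow-up, defines a map $\widetilde T\to C_n(M)$. Scanning along the arcs $\alpha_j$, which we keep away from the crossings, shows that it represents $\tau_1^a\tau_2^b$.

\emph{Its diagonal.} Let $\mu$ be a matching, and divide the unmatched curves into two sets $I$ and $J$. Define a submanifold $T(\mu,I,J)\subset\widetilde T$ as follows. Each matched pair runs over its exceptional circle, the points on the curves in $I$ move freely, and the points on the curves in $J$ rest at generic positions. Its codimension is $|\mu|+|J|$.

If $T(\mu,I,J)$ and $T(\mu',I',J')$ meet, then $\mu\cup\mu'$ is a matching, and $J$ and $J'$ are disjoint from each other and from the curves of this matching. If their dimensions are complementary, then
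\[
|\mu|+|\mu'|+|J|+|J'|=n\ge2|\mu\cup\mu'|+|J|+|J'| .
\]
This forces $(\mu',I',J')=(\mu,J,I)$. In that case the intersection number is odd, because an exceptional circle has odd self-intersection.

The classes of these submanifolds are therefore linearly independent. Their number is $\sum_\mu2^{n-2|\mu|}$. This is also the total dimension of the second page of the Leray spectral sequence of $\widetilde T\to T^n$, whose fibre over a point with collision set $\mu$ is $(S^1)^\mu$. So they form a basis of $H_*(\widetilde T;\bF_2)$, and the diagonal of $[\widetilde T]$ is
\[
\sum_{\mu,I,J}[T(\mu,I,J)]\otimes[T(\mu,J,I)] .
\]

\emph{The terms.} In $C_n(M)$, the cycle $T(\mu,I,J)$ has $|\mu|$ rotating pairs and $|J|$ resting points, each in a small disc disjoint from the curves in $I$. Reroute one of these curves to the other side of one of the discs. The cycle changes by one in which the point of that curve runs around the disc. This is the product of $[\epsilon,\sigma]$ or $[\epsilon,\epsilon]$, supported near the disc, with a cycle supported elsewhere. Both brackets vanish modulo $2$, so the homology class is unchanged.

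We can therefore move all the discs into a collar of $\zeta$. If $I$ contains $i$ copies of $\gamma_1$ and $j$ copies of $\gamma_2$, the class is $\epsilon^{|J|}\sigma^{|\mu|}\tau_1^i\tau_2^j$. Counting matchings of size $k$, we obtain
\[
\Delta(\tau_1^a\tau_2^b)=\sum_kk!\tbinom ak\tbinom bk(\sigma^k\otimes\sigma^k)\,\Delta^{\alg}(\tau_1^{a-k}\tau_2^{b-k}).
\]
The terms with $k\ge2$ vanish modulo $2$. Since $\Omega(\tau_1^a\tau_2^b)=ab\,\tau_1^{a-1}\tau_2^{b-1}$, what remains is $\Delta^\circ(\tau_1^a\tau_2^b)$.
\end{proof}

\subsection{Integral coefficients}

\begin{lemma}\label{lem:four}
Let each of $P_0,P_1,P_2$ be $\cF$ or $Q$. Then the homology of the complex $\Hom_{\cF\otimes\cF}(\delta_!P_0,P_1\boxtimes P_2)$ has no element of order $4$.
\end{lemma}

\begin{proof}
We have $P_i^!=\Z[f]/(f^{m_i})$, where $m_i\in\{1,2\}$ and $t$ acts by $2f$. These modules are self-dual up to shift. By Koszul duality, the homology in question is therefore, up to shift, $\Ext_{\Z\langle t_1,t_2\rangle}(\Z,G)$, where
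\[
G=\Z[f_0,f_1,f_2]/(f_0^{m_0},f_1^{m_1},f_2^{m_2}),\qquad t_i=2(f_0-f_i).
\]
It is computed by a complex $\cF\otimes\cF\otimes G$, with $\cF$ as in \eqref{eq:cobar}. The differential is twisted by the terms $\sigma_k^{(i)}t_i^{[k]}$, where the superscript $(i)$ indicates the copy of $\cF$. For $k\ge2$ the operator $t_i^{[k]}=2^k(f_0-f_i)^{[k]}$ is divisible by $4$. So modulo $4$ the differential is
\[
d_{\cF\otimes\cF}+2d',\qquad d'=\sigma^{(1)}(f_0-f_1)+\sigma^{(2)}(f_0-f_2).
\]

The quotient $\cF\to\Lambda[\sigma]$ gives a chain map to $(\Lambda[\sigma^{(1)},\sigma^{(2)}]\otimes G,\,2d')$. We compare the mod $2$ Bockstein spectral sequences. The first page for the source is $H_*(\cF;\bF_2)^{\otimes2}\otimes G$, and its differential is the sum of $d'$ and the Bockstein of $\cF\otimes\cF$. By (H2), the Bockstein homology of $\cF$ is $\Lambda[\sigma]\otimes\bF_2$. Filtering by degree in $G$, we see that the chain map is an isomorphism on second pages.

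It thus suffices to show that the homology of $d'$ is torsion-free. This Koszul homology is $\Tor^{\Z[f_0,f_1,f_2]}(\Z[f],G)$, where each $f_i$ acts on $\Z[f]$ by $f$. Resolving $G$ instead, it is the Koszul homology of $(f^{m_0},f^{m_1},f^{m_2})$ on $\Z[f]$. That is a sum of four copies of $\Z[f]/(f^{\min m_i})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:block}]
Restrict $\Delta\psi-(\psi\boxtimes\psi)\Delta^\circ$ to one summand of $P$, which is a shift of $\cF$ or of $Q$. We get an element $u$ of an abelian group that has no element of order $4$, by Lemma \ref{lem:four}. By Corollary \ref{cor:odd}, $u$ is killed by a power of $2$. By Proposition \ref{prop:two}, $u=2u'$ for some $u'$. Then $u'$ is also killed by a power of $2$, so $u=2u'=0$.
\end{proof}

\section{Cohomology of configuration spaces of surfaces as a $\Gamma$-algebra}

\subsection{Arbitrary coefficients}

\begin{proof}[Proof of Theorem \ref{thm:main}]
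Tensor the identities of Theorem \ref{thm:block} over the blocks of $\Sigma$. By Corollary \ref{cor:reduction}, the tensor product of the coproducts $\Delta$ induces $\cup$.

Put $\omega_I=\prod_{i\in I}x_{2i-1}x_{2i}$. By Section \ref{sec:extensions}, the tensor product of the coproducts $\Delta^\circ$ induces
\[
(a,b)\mapsto ab+\sum_{\emptyset\ne I\subset\{1,\dots,g\}}\pm\,\omega_I\,(\partial^{|I|}a)(\partial^{|I|}b).
\]
Each term of the sum is killed by $2$, so the signs do not matter. Since $\omega^{[k]}=\sum_{|I|=k}\omega_I$, this product is $a\circ b$.

If $\kappa=1$, the tensor product of the maps $\psi$ induces $\Psi$, and so $\Psi(a\cup b)=\Psi a\circ\Psi b$. If $\kappa=-1$, the same holds with each $\theta_j$ replaced by $-\theta_j$. In that case we compose our identification with the automorphism of $A_R$ that multiplies length $s$ by $(-1)^s$. It commutes with $\Gamma$, preserves weights and the product $\circ$, and conjugates $\theta_j$ to $-\theta_j$.

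Corollary \ref{cor:reduction} and Proposition \ref{prop:additive} now give the equivariant ring isomorphism. Finally, $\Gamma$ preserves $\cup$ on $A_R$, because it does so modulo $A_R^{(>n)}$ for every $n$.
\end{proof}

\subsection{Inverting $6$}
From now on $r=1$.

\begin{proof}[Proof of Theorem \ref{thm:six}]
As $2$ is invertible, $\circ$ is the ordinary product. It remains to show that $\Psi=1+N$ and that $N$ is equivariant, for then $\Psi$ induces the required isomorphism.

The operator $D_j$ changes the parity of the degree in the $x_i$. So on its own block, $\Theta_j$ has components of the forms $Q\to\cF\tau_i$ and $\cF\tau_i\to Q$. Hence $\Theta_i\Theta_j$ is a sum of composites or tensor products of two such components, tensored with identity maps. Each such composite or tensor product is a map of degree $4$, and the degrees of the cells of its source and of its target differ by $0$ or $\pm2$. The obstructions to its vanishing lie in $H_2(\cF)$, $H_4(\cF)$ and $H_6(\cF)$. These groups are zero after inverting $6$. So $\theta_i\theta_j=0$, and therefore $\Psi=1+N$.

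The operator $N/2$ is the connecting map of the extension on which $t$ acts by $2\omega+\eta D$, where $D=\sum_jy_j\,\partial/\partial x_j$. We show that the class of this extension in $\Ext^1_{\Z\langle t\rangle}(U,U[\frac12])$ is fixed by $\Gamma$.

This group is torsion-free. Indeed, $U$ is a sum of shifted tensor powers of the self-dual module $Q^!$, so it suffices to consider $\Ext^1_{\Z\langle t\rangle}((Q^!)^{\otimes l},\Z)$. By Proposition \ref{prop:additive}, this is a summand of $\bigoplus_nH_{n-1}(C_n(\Sigma_{l,1});\Z)$, and these groups have only $2$-power torsion \cite[Corollary C.4]{BS}.

We may therefore work over $\Q$, where the group is $\End(U\otimes\Q)$ modulo commutators with $\omega$. Multiplication by $\omega$ is the raising operator of the Lefschetz $\mathfrak{sl}_2$-action on $\Lambda[x_1,\dots,x_{2g}]\otimes\Q$. So every endomorphism that strictly raises the degree in the $x_i$ is a commutator with $\omega$.

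An element $\phi\in\Gamma$ acts on $U$ by its linear symplectic part, which commutes with $D$, plus terms that raise the degree in the $x_i$ by at least $2$. Since $D$ lowers this degree by $1$, the difference $\phi D\phi^{-1}-D$ strictly raises it. So its class vanishes.
\end{proof}

\subsection{Comparison with the truncated algebra}
Let $R=\Q$ and $A=A_\Q$. As in \cite{St}, let $V^*$ and $K^*$ be the cokernel and the kernel of multiplication by $\omega$ on the rational exterior algebra on the $x_i$. Then
\[
A=\Q[y_1,\dots,y_{2g}]\otimes(V\oplus vK),\qquad N(vf)=2Df,
\]
and $N$ vanishes on $\Q[y]\otimes V$. The group $\Sp_{2g}(\Q)$ acts on $A$, linearly on the $x_i$ and on the $y_i$, and this action commutes with $N$.

We recall the Lefschetz decomposition. For $j\le g$, the representation $V^j$ is irreducible with highest weight vector $h_j=x_1x_3\cdots x_{2j-1}$, and $V^j=0$ for $j>g$. Moreover $K^j=0$ for $j<g$, and $K^g\to V^g$ is an isomorphism.

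For $g\ge1$, call a $g$-dimensional subspace $L\subset A^1=V^1$ \emph{Lagrangian} if $\omega\in L\wedge A^1$.

\begin{lemma}\label{lem:lagrangian}
If $j<g$, no non-zero element of $V^j$ is annihilated by a Lagrangian subspace.
\end{lemma}

\begin{proof}
We may take $L=\langle x_1,x_3,\dots,x_{2g-1}\rangle$. Its annihilator in $V^j$ is stable under the standard Borel subgroup. If it were non-zero, it would contain $h_j$. But $x_{2j+1}h_j=\pm h_{j+1}\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
Put $T=A/A^{(>n)}$ and $C=A/(1+N)A^{(>n)}$. By Theorem \ref{thm:six}, $C$ is the cohomology ring. Both rings agree with $A$ in degrees less than $n$, and vanish in degrees greater than $n$. In degree $n$ both are identified with the degree $n$ part of $\Q[y]\otimes V$, with $vf=0$ in $T$ and $vf=-2Df$ in $C$.

If $g=0$, then $N=0$. If $n\le g+1$, then $T$ is spanned by the subalgebra $\Q[y]\otimes V$, because $vK$ has weight at least $g+2$. The equivariant linear isomorphism $1+N\colon T\to C$ is induced by the identity on this subalgebra, so it is multiplicative.

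Now let $g\ge1$ and $n\ge g+2$. For parity reasons,
\begin{equation}\label{eq:degree}
A^{g+1}\subset vK^g\oplus\big(\Q[y]\otimes V^{<g}\big).
\end{equation}

\emph{The case $n=g+2$.} In $T$, the non-zero subspace $vK^g\subset T^{g+1}$ is annihilated by $T^1$. We show that the annihilator $Z$ of $C^1$ in $C^{g+1}$ is zero. Write $a\in Z$ as $a=vf+2Df+u$, with $f\in K^g$ and $u\in\Q[y]\otimes V^{<g}$. In $C^n$ we have
\[
0=x_ia=2D(x_if)+2x_iDf+x_iu=2y_if+x_iu .
\]
The map $Z\to K^g$, $a\mapsto f$, is $\Sp_{2g}(\Q)$-equivariant. If it were non-zero, we could take $f=h_g$, and then $2y_2h_g+x_2u=0$ in $\Q[y]\otimes V$. Setting $x_2=x_4=\dots=x_{2g}=0$ gives a contradiction. So $f=0$, and then $u=0$ by Lemma \ref{lem:lagrangian}.

\emph{The case $n\ge g+3$.} In both rings the kernel of $\Lambda^2A^1\to A^2$ is spanned by $\omega$. So an isomorphism of graded rings $T\to C$ would preserve Lagrangian subspaces.

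Consider the span of the elements of degree $g+1$ that are annihilated by some Lagrangian subspace. Since $g+2<n$, it can be computed in $A$. It lies in $vK^g$, by \eqref{eq:degree} and Lemma \ref{lem:lagrangian}. It contains $vh_g$ and its translates, so it equals $vK^g$. Thus an isomorphism would preserve $vK^g$.

In $T$ we have $vK^g\cdot T^{n-g-1}=0$. In $C$, write $n-g-1$ as $2l$ or $2l+1$. Then, respectively,
\[
vh_g\cdot y_1^l=-2y_1^lDh_g\qquad\text{or}\qquad vh_g\cdot x_2y_1^l=-2y_1^lD(h_gx_2).
\]
The coefficient of $y_{2g-1}$ in $Dh_g$ is $\pm h_{g-1}$, and the coefficient of $y_2$ in $D(h_gx_2)$ is $\pm h_g$. Both are non-zero in $V$. Hence $vK^g\cdot C^{n-g-1}\ne0$, and the rings are not isomorphic.
\end{proof}

\end{document}
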